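\documentclass[11pt]{amsproc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Explicit isomorphisms between the threefolds $x^{m}v-y^{n}u=1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Dubouloz, Finston and Mehta states that the isomorphy class of
the complex affine threefold $x^{m}v-y^{n}u=1$ depends only on $m+n$. It was
derived from the Danilov-Gizatullin theorem on complements of ample sections
in Hirzebruch surfaces. A short direct proof is given here. The binomial
expansion of $(x+y)^{m+n-1}$ and the lifting of one simple root of a
polynomial produce an explicit isomorphism onto the threefold
$xv-y^{m+n-1}u=1$. The same computation applies when $x^{m}$ and $y^{n}$ are
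replaced by coprime binary forms, and the Danilov-Gizatullin theorem is
recovered as a corollary.
\end{abstract}

\maketitle

\section{Introduction}

Let $m,\,n$ be positive integers, and let $X_{m,n}$ be the hypersurface
\begin{equation*}
X_{m,n}:x^{m}v-y^{n}u=1
\end{equation*}
in complex affine four-space. Projection to the coordinates $x,y$ makes it a
principal $\mathbb{G}_{a}$-bundle over the punctured plane
$\mathbb{A}_{\ast }^{2}$, and different pairs $(m,n)$ give different
bundles. Dubouloz, Finston and Mehta \cite[Theorem 1]{DFM} discovered that,
as abstract varieties,
\begin{equation*}
X_{m,n}\cong X_{p,q}\quad \text{whenever}\quad m+n=p+q.
\end{equation*}
The purpose of this note is to prove their theorem by writing down an
isomorphism $X_{m,n}\rightarrow X_{1,m+n-1}$.

The proof in \cite{DFM} has three stages. The quotient of $X_{m,n}$ by a
$\mathbb{G}_{m}$-action is identified with the complement of an ample
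section of self-intersection $m+n$ in a Hirzebruch surface. The
Danilov-Gizatullin theorem \cite[Theorem 5.8.1]{DG} says that such a
complement is determined by the self-intersection. A Picard group
computation then lifts the isomorphism of surfaces to the threefolds.
Dubouloz and Finston \cite[Theorem 2.3]{DF} later obtained an equivariant
statement for all nontrivial homogeneous $\mathbb{G}_{a}$-bundles over
$\mathbb{A}_{\ast }^{2}$, from a refinement of the same theorem on surfaces.

The difficulty in this approach lies in the Danilov-Gizatullin theorem,
further proofs of which appear in \cite[Corollary 4.8]{CNR}, \cite{FKZ},
\cite[\S 3.1]{DF} and \cite{D}. The short proof of Flenner, Kaliman and
Zaidenberg \cite{FKZ}, for instance, blows up a point of the section
repeatedly, determines the degenerate fiber of the resulting ruling, studies
how this fiber varies with the point, and finally moves the centers of a
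second tower of blowups to a standard position. The argument in Section 2
involves no quotients, completions or Picard groups, and it quotes no result
about surfaces. It takes place in the function field of $X_{m,n}$ and uses
the binomial theorem, the lifting of a simple root, and Lemma \ref{lem:unit}
below.

Several of its ingredients have antecedents. Explicit formulas for the single
case $X_{2,2}$ are given in \cite[Example 4]{DFM}. They involve a linear
form in $x,y$ and two functions, linear and quadratic in $u,v$, and the
functions $a,t,w$ below extend that pattern. Our choice of $a$ corresponds to
the choice of a general point in \cite{FKZ}, and our last change of variable
plays the part of the elementary shifts used there. Lifting simple roots
modulo a power of a variable, and discarding a factor that is invertible
modulo that power, is the technique by which Danielewski surfaces are put in
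standard form in \cite{DP} and \cite{P}. In the language of \cite{KZ}, the
proof exhibits $X_{m,n}$ and $X_{1,m+n-1}$ as one and the same affine
modification of $\mathbb{A}^{3}$.

Denominators will be removed by means of the following standard observation.

\begin{lemma}
\label{lem:unit}
Let $R$ be a subring of a field $K$, and let $a,e\in R$ with $e$ invertible
modulo $aR$. If $\xi \in K$ satisfies $e\xi \in R$ and $a^{N}\xi \in R$ for
some $N\geq 1$, then $\xi \in R$.
\end{lemma}

\begin{proof}
Raising a relation $1=\alpha a+\beta e$ to the $N$th power gives
$1\in a^{N}R+eR$. Multiply by $\xi $.
\end{proof}

\section{New coordinates on $X_{m,n}$}

Set $N=m+n-1$ and
\begin{equation*}
A=\mathbb{C}[X_{m,n}]=\mathbb{C}[x,y,u,v]/(x^{m}v-y^{n}u-1).
\end{equation*}
The defining polynomial has degree one in $v$ with coprime coefficients, so
$A$ is a domain of dimension three. Let $K$ be its field of fractions.

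Put $a=x+y$. Each monomial of degree $N$ in $x,y$ is divisible by exactly
one of $x^{m}$ and $y^{n}$. Sorting the terms of the binomial expansion
accordingly gives forms $P,Q$ of degrees $n-1,\,m-1$ with
\begin{equation}
a^{N}=x^{m}P+y^{n}Q,\qquad Q=\sum_{i=0}^{m-1}\binom{N}{i}x^{i}y^{m-1-i}.
\label{eq:binom}
\end{equation}
By Pascal's rule the alternating sum $c=Q(1,-1)$ telescopes to
$\binom{N-1}{m-1}$, so $c\neq 0$. Define
\begin{equation*}
t=Pu+Qv,\qquad B=\mathbb{C}[x,y,t]=\mathbb{C}[x,a,t]\subset A.
\end{equation*}
From (\ref{eq:binom}) and $x^{m}v-y^{n}u=1$ we get
\begin{equation}
a^{N}u=x^{m}t-Q,\qquad a^{N}v=y^{n}t+P.  \label{eq:uv}
\end{equation}
Consider the polynomial $F(Z,T)=Z^{m}-Q(Z,T-Z)$. Since $Q$ is homogeneous of
degree $m-1$,
\begin{equation}
F(xt,at)=t^{m-1}a^{N}u,\qquad F(Z,0)=Z^{m-1}(Z-c).  \label{eq:F}
\end{equation}

Thus $c$ is a simple root of $F(Z,0)$, and it lifts to a polynomial
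$r\in \mathbb{C}[T]$ with $r(0)=c$ and $F(r(T),T)\equiv 0$ modulo $T^{N}$.
This is Hensel's procedure: start from $r=c$, and if
$F(r(T),T)\equiv \beta T^{k}$ modulo $T^{k+1}$ with $k\geq 1$, subtract
$\beta T^{k}/F_{Z}(c,0)$ from $r$. Division of $F$ by $Z-r(T)$ now yields
polynomials $H,E$ with
\begin{equation}
F(Z,T)=(Z-r(T))H(Z,T)+T^{N}E(T),  \label{eq:div}
\end{equation}
and $H(c,0)=F_{Z}(c,0)\neq 0$. Set
\begin{equation*}
w=\frac{xt-r(at)}{a^{N}}\in K,\qquad h=H(xt,at)\in B.
\end{equation*}
Substituting $(Z,T)=(xt,at)$ in (\ref{eq:div}) and dividing by $a^{N}$, we
find
\begin{equation}
t^{m-1}u-hw=t^{N}E(at)\in B.  \label{eq:key}
\end{equation}
This relation allows $u$ and $v$ to be traded for $w$.

\begin{proposition}
\label{prop:gen}
The subrings $A$ and $B[w]$ of $K$ are equal.
\end{proposition}

\begin{proof}
In each of the two rings, $xt\equiv c$ modulo $a$. In $B[w]$ this holds
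because $xt=r(at)+a^{N}w$. In $A$, the first identity of (\ref{eq:uv})
reduces to $x^{m-1}(xt-c)\equiv 0$, and $x$ is invertible modulo $a$ because
$1\in (x,y)A=(x,a)A$. It follows that $x$, $t$ and $h\equiv H(c,0)$ are
invertible modulo $a$ in both rings.

The elements $a^{N}w$, $a^{N}u$ and $a^{N}v$ all lie in $B$, so we can apply
Lemma \ref{lem:unit} three times. By (\ref{eq:key}), $hw\in A$, and hence
$w\in A$. By (\ref{eq:key}) again, $t^{m-1}u\in B[w]$, and hence $u\in B[w]$.
Finally $x^{m}v=1+y^{n}u\in B[w]$, and hence $v\in B[w]$.
\end{proof}

Write $r(T)=c+Ts(T)$ and put $z=x-a\,s(at)$.

\begin{theorem}
\label{thm:main}
The functions $(z,\,a,\,w/c,\,t/c)$ define an isomorphism from $X_{m,n}$
onto $X_{1,m+n-1}$. In particular, $X_{m,n}\cong X_{p,q}$ for all positive
integers $m,n,p,q$ with $m+n=p+q$.
\end{theorem}

\begin{proof}
Since $x=z+a\,s(at)$, we have $B=\mathbb{C}[z,a,t]$, so
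$A=\mathbb{C}[z,a,t,w]$ by Proposition \ref{prop:gen}. The definition of $w$
reads
\begin{equation*}
zt-a^{N}w=c.
\end{equation*}
Therefore $(x,y,u,v)\mapsto (z,a,w/c,t/c)$ defines a surjective homomorphism
$\mathbb{C}[X_{1,N}]\rightarrow A$. Both rings are affine domains of
dimension three, so its kernel is zero.
\end{proof}

The isomorphism is equivariant for the $\mathbb{G}_{m}$-actions with weights
$(1,1,-n,-m)$ on $X_{m,n}$ and $(1,1,-N,-1)$ on $X_{1,N}$, because $z,a,w,t$
are homogeneous of weights $1,1,-N,-1$. Note also that the only scalars
inverted in the proof are $c$ and $F_{Z}(c,0)=c^{m-1}$. Hence
$X_{m,n}\cong X_{1,m+n-1}$ over any field in which
$\binom{m+n-2}{m-1}\neq 0$.

\begin{example}
For $m=n=2$ we have $P=x+3y$, $Q=3x+y$, $c=2$ and $F=Z^{2}-2Z-T$. Truncating
the root $1+\sqrt{1+T}$ gives $r=2+\frac{1}{2}T-\frac{1}{8}T^{2}$. With
$a=x+y$, the new coordinates on $X_{2,2}$ are
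\begin{eqnarray*}
t &=&(x+3y)u+(3x+y)v, \\
z &=&\tfrac{1}{2}(x-y)+\tfrac{1}{8}a^{2}t, \\
w &=&\tfrac{1}{8}\left( (x+5y)u^{2}+10(x+y)uv+(5x+y)v^{2}\right) .
\end{eqnarray*}
They satisfy $zt-a^{3}w=2$, and $(z,a,w/2,t/2)$ maps $X_{2,2}$
isomorphically onto $X_{1,3}$.
\end{example}

\section{Threefolds defined by two binary forms}

Let $f,g\in \mathbb{C}[x,y]$ be coprime forms of degrees $m,n\geq 1$, and
let $X_{f,g}\subset \mathbb{A}^{4}$ be the irreducible hypersurface
$fv-gu=1$, on which $\mathbb{G}_{m}$ acts with weights $(1,1,-n,-m)$. In
\cite[Proposition 2]{DFM} the Danilov-Gizatullin theorem is used once more
to show that $X_{f,g}\cong X_{m,n}$. The computation of Section 2 gives this
too, once a substitute for $x+y$ has been found. The reason one exists is
that a rational normal curve lies in no hyperplane. This fact serves the
same purpose in \cite{FKZ}, where the idea is traced to Gizatullin. We keep
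the notation $N=m+n-1$.

\begin{lemma}
\label{lem:form}
There are a linear form $a=\gamma x+y$ and forms $P,Q$ of degrees
$n-1,\,m-1$ such that $a^{N}=fP+gQ$ and $a$ divides neither $f$ nor $Q$.
\end{lemma}

\begin{proof}
Let $V_{k}$ be the space of binary forms of degree $k$, with $V_{-1}=0$.
Take $N$ distinct values of $\gamma $ for which $f(1,-\gamma )\neq 0$. By
Vandermonde's determinant the corresponding powers $(\gamma x+y)^{N-1}$ are
linearly independent. The part of degree $N-1$ of the ideal $(f,g)$ is
$fV_{n-2}+gV_{m-2}$, which has dimension at most $N-1$. So one of these
values gives a form $a$ with $a\nmid f$ and $a^{N-1}\notin (f,g)$.

The map $V_{n-1}\oplus V_{m-1}\rightarrow V_{N}$, $(P,Q)\mapsto fP+gQ$, is
injective because $f,g$ are coprime, and is therefore bijective by a count
of dimensions. Write $a^{N}=fP+gQ$. If $a$ divided $Q$, it would divide $fP$
and hence $P$, and we would get $a^{N-1}\in (f,g)$.
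\end{proof}

\begin{proposition}
\label{prop:fg}
The threefold $X_{f,g}$ is $\mathbb{G}_{m}$-equivariantly isomorphic to
$X_{1,m+n-1}$, and hence to $X_{m,n}$.
\end{proposition}

\begin{proof}
Take $a,P,Q$ from Lemma \ref{lem:form}. Then $b=f(1,-\gamma )$ and
$c=Q(1,-\gamma )/b$ are nonzero, and $f\equiv bx^{m}$, $Q\equiv bcx^{m-1}$
modulo $a$. In $A=\mathbb{C}[X_{f,g}]$ put $t=Pu+Qv$ and
$B=\mathbb{C}[x,a,t]$, and let
\begin{equation*}
F(Z,T)=f(Z,T-\gamma Z)-Q(Z,T-\gamma Z).
\end{equation*}
The identities (\ref{eq:uv}) and (\ref{eq:F}) become
\begin{gather*}
a^{N}u=ft-Q,\qquad a^{N}v=gt+P, \\
F(xt,at)=t^{m-1}a^{N}u,\qquad F(Z,0)=bZ^{m-1}(Z-c).
\end{gather*}
Since $c$ is again a simple root of $F(Z,0)$, we may define $r,w,h,z$ as
before, and (\ref{eq:key}) holds. The proof of Proposition \ref{prop:gen}
needs two changes only. The congruence obtained in $A$ is
$bx^{m-1}(xt-c)\equiv 0$, and the last application of Lemma \ref{lem:unit}
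uses $fv=1+gu$, where $f\equiv bx^{m}$ is invertible modulo $a$ in $B[w]$.
Thus $A=\mathbb{C}[z,a,t,w]$ with $zt-a^{N}w=c$, and the proof of Theorem
\ref{thm:main} gives $X_{f,g}\cong X_{1,N}$. The weights of $z,a,w,t$ are
still $1,1,-N,-1$, so the isomorphism is equivariant.
\end{proof}

The description of $X_{f,g}/\mathbb{G}_{m}$ in \cite[\S 4]{DFM} can now be
read in the opposite direction, to deduce the theorem on surfaces from the
one on threefolds.

\begin{corollary}[Danilov-Gizatullin]
Let $\Delta $ be an ample section of a Hirzebruch surface
$\mathbb{F}_{e}\rightarrow \mathbb{P}^{1}$, $e\geq 0$, and let
$d=\Delta ^{2}$. Then
$\mathbb{F}_{e}\setminus \Delta \cong X_{1,d-1}/\mathbb{G}_{m}$. In
particular, the isomorphy class of $\mathbb{F}_{e}\setminus \Delta $ depends
only on $d$.
\end{corollary}

\begin{proof}
Write $\Delta \sim \Delta _{0}+mL$, where $L$ is a fiber and $\Delta _{0}$
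is a section with $\Delta _{0}^{2}=-e$. By ampleness
$n=m-e=\Delta \cdot \Delta _{0}$ is positive, and $d=2m-e=m+n$. We use the
usual presentation of $\mathbb{F}_{e}$ as the quotient of
$\mathbb{A}_{\ast }^{2}\times \mathbb{A}_{\ast }^{2}$ by the
$\mathbb{G}_{m}^{2}$-action
\begin{equation*}
(\lambda ,\mu )\cdot (x,y,u,v)=(\lambda x,\lambda y,\mu \lambda ^{-n}u,\mu
\lambda ^{-m}v).
\end{equation*}
Here $\{v=0\}$ has the class of $\Delta _{0}$, so $\Delta $ has an equation
$fv-gu=0$ with $f,g$ forms of degrees $m,n$. These are coprime because
$\Delta $ contains no fiber. At a point where $fv-gu\neq 0$, exactly one
$\mu $ rescales this value to $1$. Hence
$\mathbb{F}_{e}\setminus \Delta \cong X_{f,g}/\mathbb{G}_{m}$, and
Proposition \ref{prop:fg} applies.
\end{proof}

\begin{thebibliography}{9}

\bibitem{CNR} P. Cassou-Nogu\`{e}s and P. Russell, \emph{Birational
morphisms $\mathbb{C}^{2}\rightarrow \mathbb{C}^{2}$ and affine ruled
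surfaces}, in Affine Algebraic Geometry, Osaka Univ. Press, Osaka, 2007.

\bibitem{DG} V. I. Danilov and M. H. Gizatullin, \emph{Automorphisms of
affine surfaces. II}, Math. USSR Izv. \textbf{11} (1977), 51--98.

\bibitem{D} A. Dubouloz, \emph{Complements of hyperplane sub-bundles in
projective space bundles over $\mathbb{P}^{1}$}, arXiv:1108.6209.

\bibitem{DF} A. Dubouloz and D. R. Finston, \emph{On exotic affine
$3$-spheres}, J. Algebraic Geom. \textbf{23} (2014), 445--469;
arXiv:1106.2900.

\bibitem{DFM} A. Dubouloz, D. R. Finston and P. D. Mehta, \emph{Factorial
threefolds with $\mathbb{G}_{a}$-actions}, arXiv:0902.3873.

\bibitem{DP} A. Dubouloz and P.-M. Poloni, \emph{On a class of Danielewski
surfaces in affine $3$-space}, J. Algebra \textbf{321} (2009), 1797--1812;
arXiv:math/0602549.

\bibitem{FKZ} H. Flenner, S. Kaliman and M. Zaidenberg, \emph{On the
Danilov-Gizatullin isomorphism theorem}, Enseign. Math. (2) \textbf{55}
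(2009), 275--283; arXiv:0808.0459.

\bibitem{KZ} S. Kaliman and M. Zaidenberg, \emph{Affine modifications and
affine hypersurfaces with a very transitive automorphism group}, Transform.
Groups \textbf{4} (1999), 53--95.

\bibitem{P} P.-M. Poloni, \emph{Classification(s) of Danielewski
hypersurfaces}, Transform. Groups \textbf{16} (2011), 579--597;
arXiv:0912.3241.

\end{thebibliography}

\end{document}
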